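\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\mathfrak z}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\ff}{\mathbf f}
\newcommand{\tvr}{\tilde\varrho}
\newcommand{\tvu}{\tilde{\mathbf u}}
\newcommand{\ta}{\tilde{\mathbf a}}
\newcommand{\du}{\dot{\mathbf u}}
\newcommand{\TT}{\mathbb T}
\newcommand{\II}{\mathbb I}
\newcommand{\SSS}{\mathbb S}
\newcommand{\BB}{\mathbb B}
\newcommand{\MM}{\mathbb M}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L^{-1}}
\newcommand{\pt}{\partial_t}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iQ}{\int_0^t\!\!\int_\Omega}
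\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{Short proofs of weak-strong uniqueness and conditional regularity for a compressible Oldroyd--B model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the two-dimensional compressible Oldroyd--B model with stress diffusion, Lu and Zhang proved weak-strong uniqueness, a blow-up criterion in terms of the fluid density alone, and the resulting conditional regularity of weak solutions. We give shorter proofs of all three results. For weak-strong uniqueness, we remove the polymer energy from the energy inequality and compare the polymer variables and a truncated fluid density in $L^2$. No positive lower bound on either density is then needed. The blow-up criterion rests on one Gronwall inequality for the material derivatives, which in two dimensions closes directly from the energy bounds.
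\end{abstract}

{\bf Keywords:} compressible Oldroyd--B model; weak-strong uniqueness; blow-up criterion; vacuum.

\section{Introduction}

The Oldroyd--B equations describe a dilute polymer solution through macroscopic quantities. The compressible version considered here was obtained by Barrett, Lu and S\"uli \cite{BLS} from a Navier--Stokes--Fokker--Planck system. On a bounded $C^{2,\beta}$ domain $\Om\subset\R^2$, $0<\beta<1$, the fluid density $\vr$, the velocity $\vu$, the polymer number density $\eta$ and the extra stress $\TT$ satisfy
\begin{align}
\pt\vr+\Div(\vr\vu)&=0,\label{mass}\\
\pt(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)-\Div\SSS(\nabla\vu)&=\Div(\TT-q(\eta)\II)+\vr\ff,\label{mom}\\
\pt\eta+\Div(\eta\vu)&=\e\Delta\eta,\label{eta}\\
\pt\TT+{\rm Div}(\vu\,\TT)-(\nabla\vu\,\TT+\TT\,\nabla^{\rm T}\vu)&=\e\Delta\TT+\frac{k}{2\lambda}\eta\II-\frac1{2\lambda}\TT,\label{tau}
\end{align}
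with the boundary conditions
\begin{equation}\label{bc}
\vu=0,\qquad\partial_{\bf n}\eta=0,\qquad\partial_{\bf n}\TT=0\qquad\text{on }\partial\Om.
\end{equation}
Here $(\nabla\vu)_{ij}=\partial_ju_i$, $({\rm Div}(\vu\,\TT))_{ij}=\Div(\vu\,\TT_{ij})$, and
\[
p(\vr)=a\vr^\gamma,\qquad q(\eta)=kL\eta+\de\eta^2,\qquad\SSS(\nabla\vu)=\mu\nabla\vu+\nu(\Div\vu)\II.
\]
The tensor $\SSS$ has the same divergence as the Newtonian stress. The parameters satisfy $\gamma>1$, $a,\mu,\e,k,\lambda>0$, $\nu,L,\de\ge0$ and $L+\de>0$. The force $\ff$ is bounded on each cylinder $Q_T:=(0,T)\times\Om$.

For the incompressible model with stress diffusion in two dimensions, global weak solutions were constructed by Barrett and Boyaval \cite{BB}, and global strong solutions by Constantin and Kliegl \cite{CK}. In the compressible case, Fang and Zi \cite{FZ} studied local strong solutions of a model without diffusion, and global weak solutions of \eqref{mass}--\eqref{bc} were constructed in \cite{BLS}.

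Lu and Zhang \cite{LZ} then proved weak-strong uniqueness for \eqref{mass}--\eqref{bc}. They added a relative entropy for $\eta$ to the one used for the Navier--Stokes equations by Germain \cite{G} and by Feireisl, Jin and Novotn\'y \cite{FJN}. Lu and Pokorn\'y \cite{LP} have since applied this method to a power-law model. Lu and Zhang also extended to \eqref{mass}--\eqref{bc} the density blow-up criterion of Sun and Zhang \cite{SZ} and Sun, Wang and Zhang \cite{SWZ}. Our purpose is to obtain the results of \cite{LZ} by a shorter route.

\section{Main results}

We fix the two notions of solution, state the three theorems, and compare our arguments with the earlier ones.

\subsection{Finite energy weak solutions}

Put
\[
H(s):=\frac{a s^\gamma}{\gamma-1},\qquad G(s):=kL(s\log s+1)+\de s^2,\qquad D(\eta):=4kL|\nabla\sqrt\eta|^2+2\de|\nabla\eta|^2,
\]
and write $[g]_0^t:=g(t)-g(0)$, where $g(0)$ is computed from the initial data.

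\begin{definition}\label{def-weak}
A finite energy weak solution in $Q_T$ is a quadruple $(\vr,\vu,\eta,\TT)$ with $\vr\ge0$, $\eta\ge0$, $\TT=\TT^{\rm T}\ge0$ and the following properties.
\begin{itemize}
\item $\vr\in C_w([0,T];L^\gamma)$, $\vu\in L^2(0,T;W^{1,2}_0)$, $\vr\vu\in C_w([0,T];L^{2\gamma/(\gamma+1)})$, $\vr|\vu|^2\in L^\infty(0,T;L^1)$, and $\TT\in C_w([0,T];L^2)\cap L^2(0,T;W^{1,2})$.
\item If $\de>0$, then $\eta$ lies in the same space as $\TT$. If $\de=0$, then $\eta\in C_w([0,T];L^1)$, $\eta\log\eta\in L^\infty(0,T;L^1)$ and $\sqrt\eta\in L^2(0,T;W^{1,2})$.
\item Equations \eqref{mass}--\eqref{bc} and the initial conditions hold weakly on each $[0,t]$. The test functions are smooth on $\overline{Q_T}$, and those for \eqref{mom} vanish near $\partial\Om$.
\item For each $b\in C^1[0,\infty)$ that is constant for large arguments,
\begin{equation}\label{ren}
\pt b(\vr)+\Div(b(\vr)\vu)+(\vr b'(\vr)-b(\vr))\Div\vu=0\quad\text{in }\mathcal D'(Q_T).
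\end{equation}
\item For a.e.\ $t\in(0,T)$,
\begin{multline}\label{energy}
\Big[\iO\tfrac12\vr|\vu|^2+H(\vr)+G(\eta)+\tfrac12\tr\TT\Big]_0^t
+\iQ\Big(\SSS(\nabla\vu):\nabla\vu+\e D(\eta)+\frac{\tr\TT}{4\lambda}\Big)\\
\le\iQ\Big(\vr\ff\cdot\vu+\frac{k\eta}{2\lambda}\Big).
\end{multline}
\end{itemize}
\end{definition}

Every weak solution in the sense of \cite[Definition 2.1]{LZ} has these properties. We never use how the solution was constructed.

\subsection{Strong solutions and blow-up criterion}

From now on the data are those of \cite[Theorem 2.3]{LZ}. That is, $\ff\in W^{1,2}((0,\infty)\times\Om)$, $\vr_0\ge0$, $\eta_0\ge0$, $\TT_0=\TT_0^{\rm T}\ge0$, and
\begin{gather}
\vr_0\in W^{1,6},\qquad\vu_0\in W^{1,2}_0\cap W^{2,2},\qquad\eta_0,\TT_0\in W^{2,2}_{\bf n},\label{data}\\
-\Div\big(\SSS(\nabla\vu_0)+\TT_0-q(\eta_0)\II-p(\vr_0)\II\big)=\sqrt{\vr_0}\,\mathbf g\quad\text{for some }\mathbf g\in L^2.\label{compat}
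\end{gather}
The subscript ${\bf n}$ indicates the homogeneous Neumann condition. A \emph{strong solution} on $[0,T_*)$ is a finite energy weak solution that solves the equations a.e.\ and satisfies, for every $T<T_*$,
\begin{equation}\label{class}
\begin{gathered}
\vr\in C([0,T];W^{1,6}),\qquad\vu\in C([0,T];W^{1,2}_0\cap W^{2,2})\cap L^2(0,T;W^{2,6}),\\
(\eta,\TT)\in C([0,T];W^{2,2}_{\bf n})\cap L^2(0,T;W^{3,2}).
\end{gathered}
\end{equation}

The theorems of \cite{LZ} are statements about the maximal strong solution. Its existence is taken there from the local theory in the style of \cite{CCK,FZ}, and we start from the same point. The only property of the maximal time $T_*$ that we use is the usual continuation principle: the solution can be continued while the norms appearing in \eqref{data}--\eqref{compat} stay bounded. Precisely, if $T_*<\infty$, then
\begin{equation}\label{maximal}
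\esssup_{0<t<T_*}\Big(\|\vr\|_{W^{1,6}}+\|(\vu,\eta,\TT)\|_{W^{2,2}}+\|\sqrt\vr\,(\pt\vu+\vu\cdot\nabla\vu)\|_{L^2}\Big)=\infty.
\end{equation}

\begin{theorem}\label{thm-blow}
If the maximal strong solution has $T_*<\infty$, then
\[
\limsup_{T\to T_*}\|\vr\|_{L^\infty(Q_T)}=\infty.
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.6]{LZ}. The proof there starts from a criterion much stronger than \eqref{maximal}, stated without proof: if $T_*<\infty$, then
\begin{equation}\label{old}
\|\vr\|_{L^\infty(Q_{T_*})}+\|\eta\|_{L^\infty(Q_{T_*})}+\|\TT\|_{L^2(0,T_*;L^\infty)}=\infty.
\end{equation}
It bounds $\eta$ and $\TT$ by means of a maximal regularity bootstrap, the Bogovski\u{\i} operator, an estimate of $\vr|\vu|^\alpha$, the time derivatives of three Lam\'e correctors, and a smallness argument near $T_*$. We need none of these. After an $L^8$ bound for $(\eta,\TT)$, we go straight to Hoff's estimate for the material derivative \cite{Hoff}, without first bounding $\nabla\vu$ in $L^\infty(0,T_*;L^2)$.

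If \eqref{old} is granted, our proof ends with Proposition \ref{prop-Y}. The short Section \ref{sec-end}, which follows \cite[Section 5]{SWZ}, makes the proof independent of \eqref{old}.
\end{remark}

\subsection{Weak-strong uniqueness and conditional regularity}

The next two theorems contain \cite[Theorems 2.8 and 2.9]{LZ}, where it is also assumed that $\inf\vr_0>0$ and $\inf\eta_0>0$.

\begin{theorem}\label{thm-ws}
Let $(\vr,\vu,\eta,\TT)$ be a finite energy weak solution in $Q_T$, and let $(\tvr,\tvu,\tilde\eta,\tilde\TT)$ be a strong solution on $[0,T_*)$ with the same data \eqref{data}--\eqref{compat}. Then the two solutions agree a.e.\ in $(0,\min\{T,T_*\})\times\Om$.
\end{theorem}

\begin{theorem}\label{thm-reg}
If a finite energy weak solution in $Q_T$ with data \eqref{data}--\eqref{compat} has $\vr\in L^\infty(Q_T)$, then it is a strong solution, and \eqref{class} holds on $[0,T]$.
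\end{theorem}

\begin{remark}
A relative entropy is designed to cancel the pressure terms exactly. With viscosity, a pressure difference that is controlled in $L^2$ can simply be absorbed. This applies to the whole polymer stress and to the bounded part of the fluid pressure. We therefore keep the pressure potential only where $\vr$ is large, and measure everything else in $L^2$. The relative entropy for $\eta$, the identities for $\sqrt\eta-\sqrt{\tilde\eta}$, and all divisions by $\tvr$ or $\tilde\eta$ disappear.

Feireisl \cite{F} used renormalization and viscous absorption to treat a non-monotone part of the pressure, and our truncation is in that spirit. The kinetic part of our calculation is the standard one from \cite{FJN}, and the $L^2$ comparison of $\TT$ with $\tilde\TT$ is already in \cite{LZ}. For the Navier--Stokes equations with vacuum, Feireisl and Novotn\'y \cite{FN} proved weak-strong uniqueness when $\gamma\le2$ and $\vr_0^{\gamma-1}\in W^{1,r}$ with $r\ge2\gamma/(\gamma-1)$. More recent uniqueness results for those equations include \cite{PV,U2,U3}. We claim no priority for the purely Newtonian case.
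\end{remark}

Section \ref{sec-pre} collects linear tools, and Section \ref{sec-blow} proves Theorem \ref{thm-blow}. Sections \ref{sec-rel} and \ref{sec-ws} prove Theorem \ref{thm-ws}; from Section \ref{sec-blow}, that proof needs only Proposition \ref{prop-Z} and the first assertion of Lemma \ref{lem-hoff}. Theorem \ref{thm-reg} is deduced at the end.

We write $\|\cdot\|_r$ for the norm of $L^r(\Om)$ and $L^sX$ for $L^s(0,T;X)$. We also set
\[
Z:=(\eta,\TT),\qquad\Sigma:=\TT-q(\eta)\II.
\]
Then \eqref{eta}--\eqref{tau} become
\begin{equation}\label{Z}
\pt Z+\vu\cdot\nabla Z-\e\Delta Z=AZ,\qquad\partial_{\bf n}Z=0,
\end{equation}
where the matrix $A=A(\nabla\vu)$ is an affine function of $\nabla\vu$.

\section{Preliminaries}\label{sec-pre}

Let $\LL$ be the solution operator of $-\mu\Delta-\nu\nabla\Div$ with zero Dirichlet data.

\begin{lemma}\label{lem-lame}
For $1<r<\infty$,
\begin{gather}
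\|\LL\vv\|_{W^{2,r}}\le C\|\vv\|_r,\qquad\|\nabla\LL\Div\MM\|_r\le C\|\MM\|_r,\label{lame}\\
\|\nabla\LL\Div\MM\|_\infty\le C(1+\|\MM\|_\infty)\log(e+\|\nabla\MM\|_6).\label{log}
\end{gather}
Moreover, $\|y\|_{W^{2,2}}\le C(\|\Delta y\|_2+\|y\|_2)$ for $y\in W^{2,2}_{\bf n}$.
\end{lemma}

These are classical elliptic estimates \cite{ADN}. Inequality \eqref{log}, used only in Section \ref{sec-end}, combines the $L^\infty$--BMO estimate of \cite{Acq} with the logarithmic Sobolev embedding; see \cite{SZ} and \cite[Section 2]{SWZ}.

Ladyzhenskaya's inequality $\|y\|_4^2\le C\|y\|_2\|y\|_{W^{1,2}}$ and Young's inequality give, for each $\delta>0$,
\begin{equation}\label{lady}
\iO|g|\,|y|^2\le\delta\|\nabla y\|_2^2+C_\delta(1+\|g\|_2^2)\|y\|_2^2.
\end{equation}

Let $V$ be $W^{1,2}_0$ or $W^{1,2}$, and let $\omega\in L^\infty(\Om)$ be independent of time. If $v\in L^2V$ and $\pt(\omega v)\in L^2V'$, then mollification in time shows that $\iO\omega|v|^2\in W^{1,1}(0,T)$, with
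\begin{equation}\label{chain}
\frac12\ddt\iO\omega|v|^2=\langle\pt(\omega v),v\rangle.
\end{equation}

Finally, we need the standard chain rule for the heat equation with an integrable source.

\begin{lemma}\label{lem-heat}
Let $\theta\in C_w([0,T];L^1)\cap L^1W^{1,1}$ be a weak solution of $\pt\theta-\e\Delta\theta=F\in L^1(Q_T)$ with $\partial_{\bf n}\theta=0$ and $\theta(0)\in W^{1,2}$. Let $\Psi'$ be bounded and compactly supported, and let $\Phi''=(\Psi')^2$, with $\Psi(0)=\Phi(0)=\Phi'(0)=0$. Then
\[
\Big[\iO\Phi(\theta)\Big]_0^t+\e\iQ|\nabla\Psi(\theta)|^2\le\iQ F\,\Phi'(\theta).
\]
\end{lemma}

\begin{proof}
Take smooth $F_j\to F$ in $L^1(Q_T)$. The corresponding solutions $\theta_j$ with initial value $\theta(0)$ satisfy the assertion with equality. Test the equation for $\theta_j-\theta$ with solutions of the backward Neumann heat equation. These obey the maximum principle, so $\sup_t\|\theta_j-\theta\|_1\le\|F_j-F\|_{L^1(Q_T)}$. Since $\Phi'$ is bounded and continuous, the first and last terms converge. The gradient term is weakly lower semicontinuous.
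\end{proof}

\section{The blow-up criterion}\label{sec-blow}

We first bound the polymer variables for an arbitrary weak solution. We then estimate the material derivatives of a strong solution with bounded density.

\subsection{A priori estimates}

\begin{proposition}\label{prop-Z}
Every finite energy weak solution in $Q_T$ with data \eqref{data} satisfies
\begin{equation}\label{est-Z}
\|\nabla\vu\|_{L^2L^2}+\|Z\|_{L^\infty L^8}+\|\nabla Z\|_{L^2L^2}\le C,
\end{equation}
where $C$ depends only on the data and an upper bound for $T$. Moreover, $\pt Z\in L^2(W^{1,2})'$.
\end{proposition}

\begin{proof}
The integrals of $\vr$ and $\eta$ are conserved, and $\vr\ff\cdot\vu\le C\vr(1+|\vu|^2)$. So \eqref{energy} and Gronwall's inequality give the bound for $\nabla\vu$. When applying Lemma \ref{lem-heat}, we use the identity
\begin{equation}\label{ibp}
\iO\Div(\theta\vu)\Phi'(\theta)=\iO\big(\theta\Phi'(\theta)-\Phi(\theta)\big)\Div\vu,\qquad\theta\in W^{1,3/2},\quad\vu\in W^{1,2}_0.
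\end{equation}

We first check that $\eta\in L^\infty L^2\cap L^2W^{1,2}$. This needs proof only if $\de=0$. In that case $\sqrt\eta\in L^\infty L^2\cap L^2W^{1,2}$, so $\eta\in L^2(Q_T)\cap L^1W^{1,3/2}$. Trudinger's inequality \cite{Tr} states that $\iO\exp(c|\vu|^2/\|\nabla\vu\|_2^2)\le C$ for some $c>0$. Together with $\eta s\le\eta\log\eta+e^s$, it gives $\iO\eta|\vu|^2\le C\|\nabla\vu\|_2^2$. Hence
\[
\Div(\eta\vu)=\eta\Div\vu+2\sqrt\eta\,\vu\cdot\nabla\sqrt\eta\in L^1(Q_T).
\]
Apply Lemma \ref{lem-heat} with $\Psi'=1_{(0,n)}$, for which $\Phi\ge\frac12\Psi^2=s\Phi'-\Phi$. The function $y=\min\{\eta,n\}$ satisfies
\[
\|y(t)\|_2^2+2\e\iQ|\nabla y|^2\le\|\eta_0\|_2^2+\iQ|\Div\vu|\,y^2.
\]
By \eqref{lady} and Gronwall's inequality, the left side is bounded independently of $n$. This proves the claim.

Now put $\theta:=\eta+\tr\TT\in L^\infty L^2\cap L^2W^{1,2}$. Positivity gives $|Z|\le\theta$, and therefore
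\[
\pt\theta-\e\Delta\theta=g-\Div(\theta\vu)\in L^1(Q_T),\qquad|g|\le C(1+|\nabla\vu|)\theta.
\]
Apply Lemma \ref{lem-heat} with $\Psi'(s)=\min\{s,n\}^31_{(0,m)}(s)$, and this time put $y:=\theta\min\{\theta,n\}^3$. For every $m$ we have $0\le\Phi(\theta)\le\theta\Phi'(\theta)\le y^2$. As $m\to\infty$,
\[
\Phi(\theta)\uparrow\int_0^\theta(\theta-s)\min\{s,n\}^6\,{\rm d}s\ge\frac{y^2}{56},\qquad
|\nabla\Psi(\theta)|\uparrow\min\{\theta,n\}^3|\nabla\theta|\ge\frac{|\nabla y|}4.
\]
With \eqref{ibp} we obtain
\[
\|y(t)\|_2^2+\iQ|\nabla y|^2\le C\|\theta(0)\|_8^8+C\iQ(1+|\nabla\vu|)y^2.
\]
Use \eqref{lady} and Gronwall's inequality again, and let $n\to\infty$. This bounds $\theta$, hence $Z$, in $L^\infty L^8$.

It follows that $|\vu||Z|\in L^2L^2$ and $|\nabla\vu||Z|\in L^2L^{4/3}$, so $\pt Z\in L^2(W^{1,2})'$. We may thus test \eqref{Z} with $Z$:
\[
\frac12\ddt\|Z\|_2^2+\e\|\nabla Z\|_2^2\le C\iO(1+|\nabla\vu|)|Z|^2\le C(1+\|\nabla\vu\|_2).
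\]
Integration in time completes the proof.
\end{proof}

\subsection{Identities for the material derivatives}

Consider a strong solution, and write $\dot g:=\pt g+\vu\cdot\nabla g$. Then $(\nabla g)^{\cdot}=\nabla\dot g-\nabla g\,\nabla\vu$. With $\BB:=\SSS(\nabla\vu)+\Sigma-p(\vr)\II$, the equations read
\begin{equation}\label{material}
\dot\vr=-\vr\Div\vu,\qquad\vr\du=\Div\BB+\vr\ff,\qquad\dot Z=\e\Delta Z+AZ.
\end{equation}
For a matrix field $\MM$ with two columns, put
\[
\MM^\sharp:=\dot\MM+\MM\Div\vu-\MM\,\nabla^{\rm T}\vu.
\]
The next lemma is Hoff's computation \cite{Hoff}: differentiate \eqref{material} along the flow, and test with $\du$ and $\dot Z$. We carry it out in Lagrangian coordinates, where it is easily justified in the class \eqref{class}, even with vacuum.

\begin{lemma}\label{lem-hoff}
For each $T<T_*$ we have $\du\in L^2W^{1,2}_0$. The functions $\iO\vr|\du|^2$ and $\iO|\dot Z|^2$ belong to $W^{1,1}(0,T)$, and
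\begin{align}
\frac12\ddt\iO\vr|\du|^2+\iO\BB^\sharp:\nabla\du&=\iO\vr\,\dot\ff\cdot\du,\label{hoff-u}\\
\frac12\ddt\iO|\dot Z|^2+\e\iO(\nabla Z)^\sharp:\nabla\dot Z&=\iO\Big((AZ)^{\cdot}+\big(AZ-\tfrac12\dot Z\big)\Div\vu\Big)\cdot\dot Z.\label{hoff-Z}
\end{align}
\end{lemma}

\begin{proof}
Constants in this proof may depend on the norms in \eqref{class}. By \eqref{material}, $\dot Z\in L^\infty L^2\cap L^2W^{1,2}$.

Let $X$ be the flow of $\vu$, and set $\hat g:=g\circ X$, $J:=\det\nabla X$ and $\CC:=J(\nabla X)^{-\rm T}$. Since $\vu\in L^2W^{2,6}$ vanishes on $\partial\Om$, each $X(t,\cdot)$ is a diffeomorphism of $\overline\Om$. The equation $\pt\nabla X=\widehat{\nabla\vu}\,\nabla X$ shows that $(\nabla X)^{\pm1}$ and $J^{\pm1}$ lie in $W^{1,2}(0,T;W^{1,6})$, and that
\begin{equation}\label{piola}
\pt J=J\,\widehat{\Div\vu},\qquad J\hat\vr=\vr_0,\qquad\pt(\hat\MM\,\CC)=\widehat{\MM^\sharp}\,\CC.
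\end{equation}
After this change of variables, the momentum equation becomes
\begin{equation}\label{lagr}
\pt(\vr_0\hat\vu)=\Div(\hat\BB\,\CC)+\vr_0\hat\ff=:\ell(t)-K(t)\hat\vu\quad\text{in }W^{-1,2}.
\end{equation}
Here $-K(t)\hat\vu$ is the viscous term. The operators $K(t)$ are uniformly coercive on $W^{1,2}_0$, and their coefficients lie in $W^{1,2}(0,T;C(\overline\Om))$. Also $\ell\in W^{1,2}(0,T;W^{-1,2})$, because $\dot\vr,\dot Z,\dot\ff\in L^2(Q_T)$.

By \eqref{compat},
\[
\ell(t)-K(t)\vu_0=\vr_0\ff(0)-\sqrt{\vr_0}\,\mathbf g+O(t^{1/2})\quad\text{in }W^{-1,2}.
\]
Test \eqref{lagr} with $\hat\vu-\vu_0$, using \eqref{chain} and coercivity. The function $\xi(t):=\|\sqrt{\vr_0}(\hat\vu(t)-\vu_0)\|_2$ satisfies $\xi(t)^2\le Ct^2+C\int_0^t\xi$, whence $\xi(t)\le Ct$.

Let $D_\tau$ be the forward difference quotient in time, and put $\vv=D_\tau\hat\vu$. We have just shown that $\|\sqrt{\vr_0}\,\vv(0)\|_2\le C$. Moreover,
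\[
\pt(\vr_0\vv)+K(t+\tau)\vv=D_\tau\ell-(D_\tau K)\hat\vu,
\]
and the right side is bounded in $L^2(0,T-\tau;W^{-1,2})$. Testing with $\vv$ bounds $\vv$ in $L^2(0,T-\tau;W^{1,2}_0)$, uniformly in $\tau$. Hence $\pt\hat\vu$, and so $\du$, belongs to $L^2W^{1,2}_0$.

We can now differentiate \eqref{lagr} in time and apply \eqref{chain} to $\pt\hat\vu$. In view of \eqref{piola}, the result is \eqref{hoff-u}.

Similarly, $W:=\pt\hat Z$ satisfies
\[
\iO JW\cdot\phi=\iO J\,\widehat{AZ}\cdot\phi-\e\iO\widehat{\nabla Z}\,\CC:\nabla\phi\qquad\text{for all }\phi\in W^{1,2}.
\]
Since $\nabla\du,\nabla\dot Z\in L^2(Q_T)$, the right side has a time derivative in $L^2(W^{1,2})'$. Applying \eqref{chain} to $J^{1/2}W$ with $\omega=1$ gives
\[
\frac12\ddt\iO J|W|^2=\langle\pt(JW),W\rangle-\frac12\iO\pt J\,|W|^2.
\]
By \eqref{piola}, this is \eqref{hoff-Z}.
\end{proof}

\subsection{Estimates for the material derivatives}

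To prove Theorem \ref{thm-blow}, suppose to the contrary that
\begin{equation}\label{contra}
T_*<\infty\qquad\text{and}\qquad\vr\in L^\infty(Q_{T_*}).
\end{equation}
In the rest of this section, constants are uniform in $t<T_*$.

\begin{proposition}\label{prop-Y}
Under \eqref{contra},
\[
\esssup_{0<t<T_*}\big(\|\sqrt\vr\,\du\|_2+\|Z\|_{W^{2,2}}\big)+\int_0^{T_*}\|\nabla\du\|_2^2<\infty.
\]
In particular, $\eta$ and $\TT$ are bounded in $Q_{T_*}$.
\end{proposition}

\begin{proof}
Set
\[
h:=1+|\nabla\vu|+|\nabla Z|+|Z|^2,\qquad N:=\|h\|_2^2,\qquad Y:=1+\|\sqrt\vr\,\du\|_2^2+\|\dot Z\|_2^2.
\]
Proposition \ref{prop-Z} gives $N\in L^1(0,T_*)$ and $\|Z\|_8\le C$.

Write $\vu=\LL\Div(\Sigma-p(\vr)\II)+\vv$, where $\vv:=\LL(\vr\ff-\vr\du)$. By \eqref{lame}, the first summand is bounded in $W^{1,4}$. Thus $\|\nabla\vv\|_2^2\le CN$, while $\|\vv\|_{W^{2,2}}^2\le CY$. Together with $\e\Delta Z=\dot Z-AZ$, this gives
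\begin{equation}\label{ell}
\|\vu\|_\infty+\|\nabla\vu\|_4\le CY^{1/2},\qquad\|Z\|_{W^{2,2}}\le C(1+\|\dot Z\|_2+\|\nabla\vu\|_4)\le CY^{1/2}.
\end{equation}
Ladyzhenskaya's inequality for $\nabla\vv$ and $\nabla Z$ now yields the key bound
\begin{equation}\label{key}
\|h\|_4^4\le CNY.
\end{equation}

Since $p(\vr)^{\cdot}=-\gamma p(\vr)\Div\vu$ and $|\dot\Sigma|\le C(1+|Z|)|\dot Z|\le Ch^{1/2}|\dot Z|$, we have the pointwise bounds
\begin{gather*}
|\BB^\sharp-\SSS(\nabla\du)|+|(\nabla Z)^\sharp-\nabla\dot Z|\le C\big(h^2+h^{1/2}|\dot Z|\big),\\
\big|(AZ)^{\cdot}+(AZ-\tfrac12\dot Z)\Div\vu\big|\le Ch^{1/2}\big(|\nabla\du|+h^2+h^{1/2}|\dot Z|\big).
\end{gather*}
Add \eqref{hoff-u} and \eqref{hoff-Z}, and use Young's inequality:
\[
Y'+\mu\|\nabla\du\|_2^2+\e\|\nabla\dot Z\|_2^2\le C\|h\|_4^4+C\iO h|\dot Z|^2+C\|\dot\ff\|_2Y^{1/2}.
\]
We estimate the three terms on the right by \eqref{key}, \eqref{lady} and \eqref{ell}, respectively. This gives
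\[
Y'+\mu\|\nabla\du\|_2^2\le C\big(N+\|\pt\ff\|_2+\|\nabla\ff\|_2\big)Y.
\]
The coefficient is integrable on $(0,T_*)$, and $Y(0)$ is finite by Lemma \ref{lem-hoff}. Gronwall's inequality and \eqref{ell} finish the proof.
\end{proof}

\subsection{End of the proof}\label{sec-end}

It remains to bound $y:=e+\|\nabla\vr\|_6$. By Proposition \ref{prop-Y}, $\|\Div\Sigma\|_6\le C$, and $g:=1+\|\nabla\du\|_2$ belongs to $L^2(0,T_*)$. Apply \eqref{lame} and \eqref{log} to
\[
\vu=-\LL\nabla p(\vr)+\LL(\Div\Sigma+\vr\ff-\vr\du).
\]
We find
\[
\|\nabla^2\vu\|_6\le C(y+g),\qquad\|\nabla\vu\|_\infty\le C(\log y+g).
\]
Since $(\nabla\vr)^{\cdot}=-\nabla\vr\,\nabla\vu-\nabla(\vr\Div\vu)$, it follows that
\[
y'\le C\|\nabla\vu\|_\infty\,y+C\|\nabla^2\vu\|_6\le Cg\,y\log y.
\]
So $y$ is bounded on $(0,T_*)$. Then \eqref{lame} gives $\|\vu\|_{W^{2,2}}\le C(y+\|\sqrt\vr\,\du\|_2)\le C$. All the norms in \eqref{maximal} are now bounded, a contradiction. This proves Theorem \ref{thm-blow}.

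\section{A truncated relative entropy}\label{sec-rel}

Let the two solutions be as in Theorem \ref{thm-ws}. It suffices to treat the case $T<T_*$. From now on, constants may depend on both solutions on $[0,T]$.

\subsection{The energy inequality for the fluid}

By Proposition \ref{prop-Z}, we may test \eqref{eta} with $G'(\eta+\delta)$ for $\delta>0$:
\[
\Big[\iO G(\eta+\delta)\Big]_0^t+\e\iQ G''(\eta+\delta)|\nabla\eta|^2=\iQ\eta\,G''(\eta+\delta)\,\vu\cdot\nabla\eta.
\]
As $\delta\downarrow0$, the second integrand increases to $D(\eta)$. The third tends to $\vu\cdot\nabla q(\eta)$ and is dominated by $q'(\eta)|\vu||\nabla\eta|\in L^1(Q_T)$. Add the limit to \eqref{tau} tested with $\II/2$. This gives the exact balance
\[
\Big[\iO G(\eta)+\tfrac12\tr\TT\Big]_0^t+\iQ\Big(\e D(\eta)+\frac{\tr\TT}{4\lambda}\Big)=\iQ\Big(\Sigma:\nabla\vu+\frac{k\eta}{2\lambda}\Big).
\]
Subtracting it from \eqref{energy}, we obtain for a.e.\ $t$
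\begin{equation}\label{fluid}
\Big[\iO\tfrac12\vr|\vu|^2+H(\vr)\Big]_0^t+\iQ(\SSS(\nabla\vu)+\Sigma):\nabla\vu\le\iQ\vr\ff\cdot\vu.
\end{equation}

We shall use \eqref{ren} in integrated form: for $\phi\in W^{1,2}(Q_T)$ and a.e.\ $t$,
\begin{equation}\label{ren2}
\Big[\iO b(\vr)\phi\Big]_0^t=\iQ\Big(b(\vr)(\pt\phi+\vu\cdot\nabla\phi)+\big(b(\vr)-\vr b'(\vr)\big)\phi\Div\vu\Big).
\end{equation}
A cut-off near $\partial\Om$ leaves no boundary term, because $b$ is bounded and $\vu/{\rm dist}(\cdot,\partial\Om)\in L^2(Q_T)$ by Hardy's inequality. To identify the initial term, note that weak continuity gives
\[
\iO\tfrac12\vr|\vu|^2\ge\iO\big(\vr\vu\cdot\vu_0-\tfrac12\vr|\vu_0|^2\big)\longrightarrow\iO\tfrac12\vr_0|\vu_0|^2\qquad(t\to0).
\]
So \eqref{fluid} implies $\limsup\|\vr(t)\|_\gamma\le\|\vr_0\|_\gamma$ as $t\to0$ outside a null set. By uniform convexity, $\vr(t)\to\vr_0$ in $L^\gamma$ along these times, and \eqref{ren2} follows.

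Formula \eqref{ren2} extends to continuous, piecewise $C^1$ functions $b$ that are eventually constant, with $b'$ the right derivative. Indeed, apply it to $j\int_s^{s+1/j}b$ and let $j\to\infty$.

\subsection{The relative entropy inequality}

Fix $M:=1+2\|\tvr\|_{L^\infty(Q_T)}$, and put
\[
\vr_M:=\min\{\vr,M\},\qquad\sigma:=\vr_M-\tvr,\qquad\vw:=\vu-\tvu,\qquad\ta:=\pt\tvu+\tvu\cdot\nabla\tvu.
\]
By Lemma \ref{lem-hoff}, $\ta\in L^2W^{1,2}_0$. Define
\begin{gather*}
H_M(s):=\big(H(s)-H(M)-H'(M)(s-M)\big)1_{\{s\ge M\}}\ge0,\\
\EE(t):=\iO\Big(\tfrac12\vr|\vw|^2+H_M(\vr)+\sigma^2\Big).
\end{gather*}
Then $\EE\in L^\infty(0,T)$, and all three terms vanish initially.

\begin{proposition}\label{prop-rel}
For a.e.\ $t\in(0,T)$,
\[
\EE(t)+\mu\int_0^t\|\nabla\vw\|_2^2\le\int_0^t(\RR_1+\RR_2+\RR_3+\RR_4),
\]
where
\begin{align*}
\RR_1&:=\iO(\vr-\tvr)(\ff-\ta)\cdot\vw,\\
\RR_2&:=\iO\Big(3\sigma^2|\Div\tvu|-\vr\,\vw\cdot(\vw\cdot\nabla\tvu)-\big(p(\vr)-p(\vr_M)\big)\Div\tvu\Big),\\
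\RR_3&:=\iO\Big(3\sigma^2|\Div\vw|+\big(p(\vr_M)-p(\tvr)\big)\Div\vw-2\sigma\Div(\tvr\vw)\Big),\\
\RR_4&:=-\iO(\Sigma-\tilde\Sigma):\nabla\vw.
\end{align*}
\end{proposition}

\begin{proof}
The function $b(s)=H(s)-H_M(s)-H'(M)s$ is $C^1$ and constant for $s\ge M$. It satisfies $sb'-b=p(\min\{s,M\})$. Subtract \eqref{ren2} with $\phi=1$ from \eqref{fluid}, and use conservation of mass. With $\BB_M:=\SSS(\nabla\vu)+\Sigma-p(\vr_M)\II$, we get
\[
\Big[\iO\tfrac12\vr|\vu|^2+H_M(\vr)\Big]_0^t\le\iQ\big(\vr\ff\cdot\vu-\BB_M:\nabla\vu\big).
\]

Next test \eqref{mom} with $\tvu$, and \eqref{mass} with $\frac12|\tvu|^2$. These tests are admissible because $\tvu\in L^2C^1(\overline\Om)$ vanishes on $\partial\Om$ and $\pt\tvu\in L^2L^r$ for every $r<\infty$. Indeed, cutting $\tvu$ off near $\partial\Om$ keeps its gradient below $C\|\nabla\tvu(t)\|_\infty$, so we can mollify and pass to the limit by dominated convergence. Since $\pt\tvu+\vu\cdot\nabla\tvu=\ta+\vw\cdot\nabla\tvu$, the difference of the two identities is
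\begin{multline*}
\Big[\iO\vr\vu\cdot\tvu-\tfrac12\vr|\tvu|^2\Big]_0^t\\
=\iQ\Big(\vr\vw\cdot(\ta+\vw\cdot\nabla\tvu)+\vr\ff\cdot\tvu-\BB_M:\nabla\tvu+\big(p(\vr)-p(\vr_M)\big)\Div\tvu\Big).
\end{multline*}
Subtract this from the preceding inequality. The strong momentum equation gives $\iO\tilde\BB:\nabla\vw=\iO\tvr(\ff-\ta)\cdot\vw$, so
\begin{multline}\label{kin}
\iO\Big(\tfrac12\vr|\vw|^2+H_M(\vr)\Big)(t)+\iQ(\BB_M-\tilde\BB):\nabla\vw\\
\le\iQ\Big((\vr-\tvr)(\ff-\ta)\cdot\vw-\vr\,\vw\cdot(\vw\cdot\nabla\tvu)-\big(p(\vr)-p(\vr_M)\big)\Div\tvu\Big).
\end{multline}

Finally, apply \eqref{ren2} to each term of $\sigma^2=\vr_M^2-2\vr_M\tvr+\tvr^2$, taking $\phi=1$, $-2\tvr$ and $\tvr^2$ in turn. Since $\pt\tvr+\vu\cdot\nabla\tvr=\Div(\tvr\vw)-\tvr\Div\vu$, the sum is
\begin{equation}\label{sig}
\iO\sigma^2(t)=\iQ\Big(\sigma\big(\sigma+2(\tvr-\vr1_{\{\vr<M\}})\big)\Div\vu-2\sigma\Div(\tvr\vw)\Big).
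\end{equation}
We have $|\tvr-\vr1_{\{\vr<M\}}|\le|\sigma|$: there is equality where $\vr<M$, and elsewhere $\tvr\le M/2\le\sigma$. So the coefficient of $\Div\vu$ is at most $3\sigma^2$ in modulus. Adding \eqref{kin} and \eqref{sig} proves the proposition.
\end{proof}

\section{Weak-strong uniqueness}\label{sec-ws}

We estimate the remainder, and then close the inequality with the $L^2$ estimate for $z:=Z-\tilde Z$.

\subsection{Estimate for the remainder}

On $\{\vr\ge M\}$ we have $\sigma\ge M/2$, and $H_M(s)/H(s)\to1$ as $s\to\infty$. Hence
\begin{equation}\label{tail}
\int_{\{\vr\ge M\}}\vr^\gamma\le C\EE.
\end{equation}
Let $\kappa:=\min\{\gamma,2\}$. Since $|\vr-\tvr|\le|\sigma|+\vr1_{\{\vr\ge M\}}$ and $\EE$ is bounded,
\begin{equation}\label{dens}
\|\vr-\tvr\|_\kappa\le C(\EE^{1/2}+\EE^{1/\kappa})\le C\EE^{1/2}.
\end{equation}
H\"older's inequality and the embedding $W^{1,2}_0\subset L^{2\kappa/(\kappa-1)}$ therefore give
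\[
\RR_1\le C(1+\|\nabla\ta\|_2)\,\EE^{1/2}\|\nabla\vw\|_2.
\]
By \eqref{tail},
\[
\RR_2\le C\|\nabla\tvu\|_\infty\,\EE.
\]
Next, $|\sigma|\le M$, the function $p$ is Lipschitz on $[0,M]$, and $\|\Div(\tvr\vw)\|_2\le C\|\nabla\vw\|_2$ because $\tvr\in L^\infty W^{1,6}$. Thus
\[
\RR_3\le C\EE^{1/2}\|\nabla\vw\|_2.
\]
Lastly, $|\Sigma-\tilde\Sigma|\le C(1+\eta)|z|$ because $\tilde\eta$ is bounded. Young's inequality now yields
\begin{equation}\label{rem}
\sum_{j=1}^4\RR_j\le\frac\mu4\|\nabla\vw\|_2^2+C\big(1+\|\nabla\tvu\|_\infty+\|\nabla\ta\|_2^2\big)\EE+C\iO(1+\eta^2)|z|^2.
\end{equation}

\subsection{End of the proof}

Subtracting the two copies of \eqref{Z} gives $z(0)=0$ and
\[
\pt z+\vu\cdot\nabla z-\e\Delta z=A(\nabla\vu)z+\big(A(\nabla\vu)-A(\nabla\tvu)\big)\tilde Z-\vw\cdot\nabla\tilde Z.
\]
Since $\tilde Z\in L^\infty W^{2,2}$, the last two terms have $L^2$ norm at most $C\|\nabla\vw\|_2$. Proposition \ref{prop-Z} allows us to test with $z$, and we find
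\[
\frac12\ddt\|z\|_2^2+\e\|\nabla z\|_2^2\le\frac\mu4\|\nabla\vw\|_2^2+C\iO(1+|\nabla\vu|)|z|^2.
\]
Integrate this in time, add it to Proposition \ref{prop-rel}, and insert \eqref{rem}. Then apply \eqref{lady} to $z$ with $g=1+|\nabla\vu|+\eta^2$. For a.e.\ $t$ we obtain
\[
\EE(t)+\frac12\|z(t)\|_2^2+\frac\mu2\int_0^t\|\nabla\vw\|_2^2\le C\int_0^t\zeta\,\big(\EE+\|z\|_2^2\big),
\]
where
\[
\zeta:=1+\|\nabla\tvu\|_\infty+\|\nabla\ta\|_2^2+\|\nabla\vu\|_2^2+\|\eta\|_4^4\in L^1(0,T).
\]
By Gronwall's inequality the left side vanishes. Hence $Z=\tilde Z$, and $\vr=\tvr$ by \eqref{dens}. Also $\nabla\vw=0$, so $\vu=\tvu$, including on the vacuum set. This proves Theorem \ref{thm-ws}.

\subsection{Conditional regularity}

Let the weak solution be as in Theorem \ref{thm-reg}, and let $(\tvr,\tvu,\tilde\eta,\tilde\TT)$ be the maximal strong solution with the same data. If $T_*\le T$, then Theorem \ref{thm-ws} shows that $\tvr=\vr$ is bounded in $Q_{T_*}$. This contradicts Theorem \ref{thm-blow}. Hence $T<T_*$, and Theorem \ref{thm-ws} identifies the two solutions in $Q_T$. This proves Theorem \ref{thm-reg}.

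\end{document}
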